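\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\def\AGL{{\rm AGL}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PGaL{{\rm P\Gamma L}}
\def\fix{{\rm fix}}
\def\Aut{{\rm Aut}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cR{{\mathcal R}}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\title[Dihedral and dicyclic CI-groups]{A short proof of the classification of dihedral and dicyclic CI-groups for ternary relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobson, Morris, Muzychuk and Spiga determined which direct products of a cyclic group with a dihedral group, or with a dicyclic group of order prime to $3$, are CI-groups with respect to ternary relational structures. We give a short proof of both directions of their theorem. It needs neither computer calculations nor the earlier conditional results on which the original proof rests.
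\end{abstract}

\maketitle

\section{Introduction}

\'Ad\'am's conjecture on isomorphisms of circulant graphs \cite{Adam} led to a question that can be asked of any finite group $R$. A \textbf{$t$-ary relational structure} on a set $X$ is a list of subsets of $X^t$, each of which must be respected by isomorphisms. It is a \textbf{Cayley structure} on $R$ if $X=R$ and the right translations are automorphisms. We call $R$ a \textbf{CI-group with respect to $t$-ary relational structures} if any two isomorphic $t$-ary Cayley structures on $R$ are related by an automorphism of $R$.

For $t\ge4$, P\'alfy \cite{Palfy} proved that this happens exactly when $|R|=4$ or $\gcd(|R|,\varphi(|R|))=1$. For $t=3$, Babai \cite{Babai} showed that the dihedral groups of order twice a prime are examples. By work of Dobson \cite{Dobson} and of Dobson and Spiga \cite{DS}, a nonabelian example is either a direct product of $Q_8$ with a cyclic group of odd order, or has the form
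\begin{equation}\label{form}
R=\Z_k\times(\Z_m\rtimes\sg y),\qquad n=km\text{ odd},\qquad o(y)=\ell\in\{2,4\},
\end{equation}
where $y$ inverts $\Z_m$. The second factor is dihedral for $\ell=2$ and dicyclic for $\ell=4$. The main results of Dobson, Morris, Muzychuk and Spiga \cite[Corollaries 6.2 and 7.7]{DMMS} are as follows.

\begin{thrm}\label{main}
Let $R$ be as in \eqref{form}.
\begin{enumerate}
\item If $\ell=2$, then $R$ is a CI-group with respect to ternary relational structures if and only if $\gcd(n,\varphi(n))=1$.
\item If $\ell=4$ and $3\nmid m$, then $R$ is a CI-group with respect to ternary relational structures if and only if $\gcd(n,\varphi(n))=1$ and every prime divisor of $n$ is congruent to $3$ modulo $4$.
\end{enumerate}
\end{thrm}

The original proof of sufficiency constructs block systems for the group generated by two regular copies of $R$, and then invokes \cite[Corollaries 15 and 28]{Dobson}. The proof of necessity combines earlier results with the $3$-closure of an inner holomorph and a computation for the prime $5$.

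We prove Theorem~\ref{main} directly. We conjugate the two regular groups so that they generate as small a group as possible, and show that their odd-order parts then lie in one abelian normal subgroup (Corollary~\ref{abelian}). This lets us write down a conjugating permutation and test it on triples. Necessity comes from two explicit pairs of relations. Two short lemmas in Section~\ref{tools} replace the analysis of socles in \cite[Section 4]{DMMS}. As in that paper, the classification of finite simple groups is used, here only through known lists of primitive groups.

Along the way we reprove the main tool of \cite{DMMS}, their Theorem 5.4, for every group it covers other than its two exceptions $\Z_3\rtimes\Z_4$ and $\Z_3\rtimes\Z_8$ (Theorem~\ref{blocks}). For those two groups, \cite{DMMS} lists by computer the overgroups of degree $12$ and $24$ in which the conclusion fails. We do not rederive these lists, which play no part in Theorem~\ref{main}.

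Several ideas are borrowed. Treating a primitive group by finding a Sylow subgroup of prime order is P\'alfy's method \cite{Palfy}, and the induction on a minimal block system follows \cite{DMMS}. Minimal overgroups of regular cyclic groups were used by Muzychuk \cite{Muzychuk}; see also \cite{MP}. Lemma~\ref{sylow} is close to \cite[Lemma 4.5]{DMMS} and to the proof of \cite[Lemma 3.7]{DM}. For digraphs, larger families of CI-groups have been found by Kov\'acs and Somlai \cite{KS} and by Dobson and Morris \cite{DM}. We do not use those results.

\section{Preliminaries}

Permutations act on the right. Let $\cB$ be a block system of a transitive group $G\le S_X$. We write $G^{\cB}$ for the group induced on $\cB$, and $\fix_G(\cB)$ for the kernel of this action. For $B\in\cB$, the setwise stabilizer $G_{\{B\}}$ induces a group $G^B$ on $B$. We call $\cB$ \textbf{minimal} if it is minimal among the block systems with blocks of size greater than $1$, where $\{X\}$ is allowed. In that case $G^B$ is primitive.

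If $R\le G$ is regular, then $R_{\{B\}}$ is regular on $B$, and every normal subgroup of $R$ contained in $R_{\{B\}}$ lies in $\fix_G(\cB)$.

\begin{lem}[Babai \cite{Babai}]\label{babai}
A group $R$ is a CI-group with respect to $t$-ary relational structures if and only if, in the automorphism group of each $t$-ary Cayley structure on $R$, all regular subgroups isomorphic to $R$ are conjugate.
\end{lem}

Theorem~\ref{main} needs only cyclic Sylow $2$-subgroups of order at most $4$. We work with a larger class, containing all the groups of \cite[Theorem 5.4]{DMMS}, since this costs only a few lines.

\begin{defin}
Let $\cR$ be the class of groups $R=R_{2'}\rtimes R_2$, where $R_{2'}$ is cyclic of odd square-free order $n$, $\gcd(n,|\Aut(R_2)|)=1$, and either
\begin{itemize}
\item[(a)] $R_2$ is one of $\Z_2^2,\Z_2^3,\Z_2^4,Q_8$ and centralizes $R_{2'}$; or
\item[(b)] $R_2=\sg y$ has order dividing $8$ and $y^2$ is central in $R$.
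\end{itemize}
The nonabelian groups $\Z_3\rtimes\Z_4$ and $\Z_3\rtimes\Z_8$ are called \textbf{exceptional}.
\end{defin}

The class $\cR$ is closed under quotients, and its members have the following properties.
\begin{itemize}
\item[(R1)] For each prime $p\mid n$ there is a unique subgroup $R_p$ of order $p$. Hence, if $R\le G$ is regular and $p$ divides the block size of $\cB$, then $R_p\le\fix_G(\cB)$.
\item[(R2)] Every subgroup is abelian or has a cyclic subgroup of index $2$. If $3\mid n$, then $R_2$ is cyclic.
\item[(R3)] A $2$-subgroup $U$ is normal, unless $U$ is a Sylow subgroup and $R$ is nonabelian of type (b). When $U$ is normal, $|U|$ determines the isomorphism type of $R/U$.
\end{itemize}

\begin{defin}
A pair $(R,T)$ of transitive subgroups of $S_X$ generating a group $G$ is \textbf{tight} if $\sg{R,T^g}=G$ for all $g\in G$.
\end{defin}

Any pair becomes tight when $T$ is replaced by a conjugate $T^g$, with $g\in\sg{R,T}$, for which $|\sg{R,T^g}|$ is least. Tightness is preserved by conjugating $T$ in $G$ and by passing to the action on a block system. The orbits of a normal subgroup of a transitive group are blocks, so a tight pair has the following property.
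\begin{itemize}
\item[$(*)$] If $P\unlhd R$ and $Q\unlhd T$, and if $P$ and $Q^g$ have the same orbits for some $g\in G$, then these orbits form a block system of $G$.
\end{itemize}

\section{Primitive groups and P\'alfy's method}

We use the classifications of Li \cite[Theorem 1.1]{Li} and M\"uller \cite[Theorem 3.3]{Muller} in the following special case.

\begin{thrm}\label{list}
Let $L$ be a primitive group whose degree $b$ is neither a prime nor a proper power. Suppose that $L$ contains an abelian regular subgroup, or an element with two cycles of length $b/2$. Then one of the following holds:
\begin{enumerate}
\item $A_b\le L$;
\item $\PSL_d(q)\le L\le\PGaL_d(q)$, with $d\ge2$ and $b=(q^d-1)/(q-1)$;
\item $b=10$ and $L\le S_5$, or $b=22$ and $L\le\Aut(M_{22})$;
\item $b\in\{12,24\}$ and $L=M_b$.
\end{enumerate}
\end{thrm}

We also recall that a primitive group of degree $b=2^d\le16$ is contained in $\AGL_d(2)$, or contains $A_b$ with $b\ge8$, or is $\PSL_2(7)$ or $\PGL_2(7)$ with $b=8$ (see \cite[Appendix B]{DixonM}).

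\begin{prop}\label{primitive}
Let $L$ be a primitive group whose degree $b$ is not a power of $2$. Suppose that $L$ has a regular subgroup $U$ that embeds in a member of $\cR$. Then either $b$ is composite and $A_b\le L$, or there is an odd prime $r\mid b$ with $r^2\nmid|L|$.
\end{prop}

\begin{proof}
If $b$ is prime, take $r=b$. Otherwise Theorem~\ref{list} applies, by (R2) and because the odd part of $b$ is square-free. In case (3), take $r=5$ or $11$. In case (4), a Sylow $2$-subgroup of $U$ is cyclic by (R2). Its generator has three cycles, all of even length, and so is an odd permutation. This is impossible in the simple group $M_b$.

In case (2), write $q=s^f$ with $s$ prime. By Zsigmondy's theorem \cite{Zs}, there is a prime $r$ modulo which $s$ has order $df$, unless $q^d=64$, or $df=2$ and $s+1$ is a power of $2$. The last possibility would make $b$ a power of $2$. If $q^d=64$, then $b\in\{9,21,63\}$, so $b=21$ and $r=7$ works. In all other cases $r\equiv1\pmod{df}$, so $r$ is an odd prime that divides $b$ but does not divide
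\[
|\PGaL_d(q)|/b=f\,q^{d(d-1)/2}\prod_{i=1}^{d-1}(q^i-1).
\]
Since $r^2\nmid b$, we get $r^2\nmid|L|$.
\end{proof}

\section{Two Tools}\label{tools}

\begin{lem}\label{sylow}
Let $(R,T)$ be a tight pair of isomorphic regular groups in $\cR$, let $G=\sg{R,T}$, and let $p$ be an odd prime. Suppose that $G$ has a block $C$ such that $p$ divides $|C|$ and $p^2\nmid|G^C|$. Then $R_p$ and $T_p$ lie in an abelian normal $p$-subgroup $M_p$ of $G$, and these three groups have the same orbits.
\end{lem}

\begin{proof}
Let $\cC$ be the block system containing $C$. By (R1) and Sylow's theorem, there is $g\in\fix_G(\cC)$ such that $\sg{R_p,T_p^g}$ is a $p$-subgroup of $\fix_G(\cC)$. On each $D\in\cC$ this subgroup induces a group $Z_D$ of order $p$, which is therefore induced both by $R_p$ and by $T_p^g$. Hence the abelian group $Z=\prod_{D\in\cC}Z_D\le S_X$ has orbits of length $p$ and is normalized both by $R$ and by $T^g$. By tightness it is normalized by $G$. Take $M_p=G\cap Z$.
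\end{proof}

\begin{lem}\label{glue}
Let $\cB$ be a block system of a transitive group $G$, with blocks of size $b\ge5$, and let $r<b$ be prime. Suppose that $A_b\le G^B$, or that $b=8$, $r=2$ and $G^B\in\{\PSL_2(7),\PGL_2(7)\}$. Then any two semiregular elements of order $r$ in $K=\fix_G(\cB)$ are conjugate in $K$.
\end{lem}

\begin{proof}
First, any two semiregular elements of order $r$ in $G^B$ are conjugate under the socle of $G^B$. For $A_b$ this holds because such an element commutes with an odd permutation: one of its cycles if $r=2$, and an involution exchanging two of its cycles if $r$ is odd. In $\PGL_2(7)$, the fixed-point-free involutions form the unique class of involutions of $\PSL_2(7)$.

Now let $x,x'\in K$ be semiregular of order $r$. Suppose that they agree on a union $Y$ of blocks, initially empty, and let $B$ be a further block. The pointwise stabilizer $N$ of $Y$ in $K$ is normal in $K$. So $N^B$ is subnormal in the almost simple group $G^B$, and is either trivial or contains the socle. If it is trivial, then $x$ and $x'$ already agree on $B$, because $x'x^{-1}\in N$. Otherwise some $N$-conjugate of $x'$ agrees with $x$ on $B$, and still agrees with $x$ on $Y$. Repeat until $Y$ is the whole set.
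\end{proof}

\section{The Block Theorem}

\begin{thrm}\label{blocks}
Let $R,T\le S_X$ be isomorphic regular groups in $\cR$ that are not exceptional. Suppose that $n>1$, and let $p$ be its largest prime divisor. Then $R_p$ and $T_p^g$ have the same orbits for some $g\in\sg{R,T}$. Thus $\sg{R,T^g}$ has a block system with blocks of size $p$ that are the orbits of its kernel.
\end{thrm}

\begin{proof}
We use induction on $|X|$, and may assume that $(R,T)$ is tight. Put $G=\sg{R,T}$, take a block $B$ in a minimal block system $\cB$, and set $b=|B|$, $U=R_{\{B\}}$ and $U'=T_{\{B\}}$. If $b=p$, we are done by (R1). Assume that $b\ne p$. We first show that
\begin{equation}\label{local}
b\text{ is a prime or a power of }2,\quad\text{and}\quad p\nmid|G^B|.
\end{equation}

\medskip\noindent\textbf{Case 1.} $b$ is not a power of $2$.

Apply Proposition~\ref{primitive} to $G^B$. In its first alternative use Lemma~\ref{glue}, and in its second use Lemma~\ref{sylow}. Either way, there is an odd prime $r\mid b$ such that $R_r$ has the same orbits as a $G$-conjugate of $T_r$. By $(*)$ these orbits form a block system, and it refines $\cB$. Hence $b=r<p$, which gives \eqref{local}.

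\medskip\noindent\textbf{Case 2.} $b=2^d$.

We may assume that $d\ge2$. Then $U$ contains an involution $z$ central in $R$, and $U'$ contains an involution $z'$ central in $T$. Both lie in $\fix_G(\cB)$. They are not conjugate in $G$, as otherwise $(*)$ would refine $\cB$ by blocks of size $2$. By Lemma~\ref{glue} and the list of primitive groups of degree $2^d$, it follows that $G^B\le\AGL_d(2)$. If $R_2$ is elementary abelian, then $|\GL_d(2)|$ divides $|\Aut(R_2)|$, and \eqref{local} holds. So assume that $R_2$ is cyclic or quaternion. Then $U$ and $U'$ each have only one involution.

Suppose that $U\unlhd R$. Then $U'\unlhd T$ by (R3), so both groups are regular on every block. Choose $g\in G$ such that $S=\sg{U,(U')^g}$ is a $2$-group. For $D\in\cB$, take a central involution $w$ of $S^D$. The centralizer in $S_D$ of the regular group $U^D$ is isomorphic to $U$, so its only involution is the restriction of $z$. Thus $w$ agrees with $z$ on $D$, and likewise with $(z')^g$. As $D$ was arbitrary, $z=(z')^g$, a contradiction.

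By (R3), therefore, $R$ is nonabelian and $U$ is a cyclic Sylow subgroup. Since $\AGL_3(2)\le A_8$ contains no $8$-cycle, $b=4$. If $p$ divided $|G^B|$, then $p=n=3$ and $R$ would be exceptional. This proves \eqref{local}.

\medskip
We now pass to the action on $\cB$. If $U\unlhd R$, then by (R1) and (R3) the groups $R^{\cB}$ and $T^{\cB}$ are isomorphic regular members of $\cR$. They are not exceptional, since otherwise $p=n=3$ and $R$ would be exceptional too. If $U$ is not normal, then it is a Sylow $2$-subgroup, and $R_{2'}$ and $T_{2'}$ induce regular cyclic groups on $\cB$.

In both situations, induction gives $g\in G$ such that $R_p$ and $T_p^g$ have the same orbits on $\cB$. Applying $(*)$ to $G^{\cB}$, we obtain a block $C$ of $G$ that is a union of $p$ members of $\cB$. As $G^C$ embeds in $G^B\wr S_p$, it follows from \eqref{local} that $p^2\nmid|G^C|$. Lemma~\ref{sylow} completes the proof.
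\end{proof}

When $\gcd(n,\varphi(n))=1$, all the primes can be treated at once.

\begin{cor}\label{abelian}
Let $R$ be as in \eqref{form}, with $\gcd(n,\varphi(n))=1$, and with $3\nmid m$ if $\ell=4$. Let $(R,T)$ be a tight pair of isomorphic regular groups. Then $G=\sg{R,T}$ has an abelian normal subgroup $M$ of odd order that contains $R_{2'}$ and $T_{2'}$ and has the same orbits as each of them.
\end{cor}

\begin{proof}
Here $n$ is square-free, so $R\in\cR$, and $R$ is not exceptional. We show by induction on $n$ that the group $M_q$ of Lemma~\ref{sylow} exists for every prime $q\mid n$. The product of these groups is then the required $M$.

Let $p$ be the largest prime divisor of $n$. By Theorem~\ref{blocks} and $(*)$, the orbits of $R_p$ form a block system $\cB$ of $G$. Lemma~\ref{sylow}, applied to $B\in\cB$, gives $M_p$. Since $G^B$ normalizes $M_p^B$, we have $G^B\le\AGL_1(p)$.

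Let $q\ne p$ be a prime dividing $n$. The pair $(R^{\cB},T^{\cB})$ satisfies our hypotheses, so by induction $G^{\cB}$ has blocks of size $q$. Hence $G$ has a block $C$ of size $pq$ such that $G^C$ embeds in $\AGL_1(p)\wr S_q$. Since $q\nmid p(p-1)$, we have $q^2\nmid|G^C|$, and Lemma~\ref{sylow} gives $M_q$.
\end{proof}

\section{Application to the CI Property}

The next result contains the sufficiency in Theorem~\ref{main}, together with the binary statements of \cite[Theorems 6.1 and 6.3]{DMMS}.

\begin{thrm}\label{sufficient}
Let $R$ be as in \eqref{form}, with $\gcd(n,\varphi(n))=1$, and with $3\nmid m$ if $\ell=4$. Then $R$ is a CI-group with respect to binary relational structures. If $\ell=2$, or if every prime divisor of $n$ is congruent to $3$ modulo $4$, then $R$ is also a CI-group with respect to ternary relational structures.
\end{thrm}

\begin{proof}
Let $R$ and $T\cong R$ be regular groups of automorphisms of a structure on $X$. By Lemma~\ref{babai}, we must show that they are conjugate in its automorphism group. We may assume that $(R,T)$ is tight. Let $G=\sg{R,T}$, and let $M$ be as in Corollary~\ref{abelian}. We construct a permutation $\psi$ with $R^\psi=T$ that agrees with an element of $G$ on any two points, and, under the extra hypothesis, on any three points. Such a permutation is an automorphism of the structure.

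\medskip\noindent\textbf{Step 1.} The construction of $\psi$.

Let $y'\in T$ be the image of $y$ under an isomorphism. There is an integer $\varepsilon$, with $\varepsilon^2\equiv1\pmod n$, such that $y$ acts on $R_{2'}$ and $y'$ acts on $T_{2'}$ by taking $\varepsilon$th powers. After conjugating $T$ in $G$, we may assume that $\sg{y,y'}$ is a $2$-group. Its orbit lengths are powers of $2$ divisible by $\ell$, and their sum is $\ell n$. As $n$ is odd, some orbit has length $\ell$. On this orbit $y$ and $y'$ are $\ell$-cycles generating a $2$-group. Since $\ell\le4$, they are equal or mutually inverse there. Replacing $y'$ by its inverse if necessary, we obtain a point $o$ such that
\[
o_i:=o^{y^i}=o^{(y')^i}\qquad\text{for all }i\in\Z_\ell.
\]

The orbits of $M$ are the sets $X_i=o_i^M$, and $y$ maps $X_i$ to $X_{i+1}$. Since $M$ is abelian, the groups $M$, $R_{2'}$ and $T_{2'}$ induce the same regular group on each $X_i$. For $a\in R_{2'}$, let $\alpha(a)$ be the element of $T_{2'}$ that agrees with $a$ on $X_0$. Setting $\alpha(y)=y'$ extends $\alpha$ to an isomorphism $R\to T$. Define
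\[
\psi\colon o^r\mapsto o^{\alpha(r)}\qquad(r\in R).
\]
Then $\psi^{-1}r\psi=\alpha(r)$ for all $r\in R$, so $R^\psi=T$. Moreover, $\psi$ maps $o_i^a$ to $o_i^{\alpha(a)}$ for $a\in R_{2'}$. Therefore
\begin{equation}\label{delta}
\begin{gathered}
\psi\text{ and }\delta(a):=a^{-1}\alpha(a)\in M\text{ are both trivial on }X_0,\\
\text{and they agree at }o_i^a\text{ for every }i.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2.} Pairs, and triples with two points in one $X_i$.

If $h\in G$ agrees with $\psi$ on a set $Y$, and $r\in R$, then $r^{-1}h\alpha(r)\in G$ agrees with $\psi$ on $Y^r$. So we are free to translate the given points by $R$. In the present case we can move all but at most one of them into $X_0$, and then \eqref{delta} supplies the required element. This proves the binary assertion, and also the ternary assertion for $\ell=2$.

\medskip\noindent\textbf{Step 3.} Triples meeting three of the $X_i$, where $\ell=4$.

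Two of the three indices differ by $2$. After a translation, the triple consists of a point of $X_0$ and points $o_2^a$ and $o_j^c$, where $j\in\{1,3\}$ and $a,c\in R_{2'}$. By \eqref{delta}, it suffices to find an element of $M$ that is trivial on $X_0$, agrees with $\delta(a)$ on $X_2$, and agrees with $\delta(c)$ on $X_j$. We may do this in each Sylow subgroup $M_q$ separately, using the $q$-parts of $\delta(a)$ and $\delta(c)$.

Identify the group induced by $M_q$ on $X_0$ with $\F_q$, and transfer this identification to $X_i$ by $y^i$. Then $M_q$ becomes a subspace of $\F_q^4$, consisting of vectors $v=(v_0,v_1,v_2,v_3)$. It is invariant under cyclic shifts, and contains the generator $(1,\varepsilon,1,\varepsilon)$ of $R_q$.

If $v_0=v_2$ for all $v\in M_q$, then the $q$-parts of $\delta(a)$ and $\delta(c)$ both vanish in coordinates $0$ and $2$. The $q$-part of $\delta(c)$ is then a solution.

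Otherwise, subtracting from a suitable vector its shift by two places gives a nonzero vector $(s,t,-s,-t)\in M_q$. Its shift $(-t,s,t,-s)$ is linearly independent of it, because $s^2+t^2\ne0$ when $q\equiv3\pmod4$. Hence $M_q$ contains
\[
(1,0,-1,0),\qquad(0,1,0,-1),\qquad(1,\varepsilon,1,\varepsilon).
\]
The projections of these vectors to the coordinates $0,2,j$ span $\F_q^3$, so again there is a solution.
\end{proof}

\section{On Groups that are not CI-groups}

By a \textbf{bad pair} on a group $H$ we mean two isomorphic relations $E,E'\subseteq H^3$, each invariant under right translations, such that no automorphism of $H$ maps $E$ to $E'$. The following lemma is standard.

\begin{lem}\label{subgroup}
If a subgroup $H$ of $R$ has a bad pair, then $R$ is not a CI-group with respect to ternary relational structures.
\end{lem}

\begin{proof}
Copy each relation to all right cosets of $H$ by translation. To both structures add a second relation, consisting of the triples that lie within a single right coset. The resulting Cayley structures on $R$ are isomorphic, coset by coset. An automorphism of $R$ mapping one to the other would preserve $H$, and would map $E$ to $E'$.
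\end{proof}

Quadratic maps, as in part (1) below, are a familiar source of such isomorphisms. The relations in part (2) were suggested by the inner holomorphs of Frobenius groups in \cite[Section 7]{DMMS}. We do not need to determine their automorphism groups, and $p=5$ requires no separate treatment.

\begin{prop}\label{bad}
Let $p$ be an odd prime. Each of the following groups has a bad pair:
\begin{enumerate}
\item any group of order $p^2$;
\item any semidirect product $\Z_p\rtimes\Z_e$, possibly direct, with $e\ge3$ and $e\mid p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write the group $H$ additively. Let $\pi\colon H\to\Z_p$ be an epimorphism, with kernel $\sg g$. For $c\in\sg g$, put
\[
E_c=\{(u,v,w):\pi(v-u)=1,\ u-2v+w=c\}.
\]
Since $i^2-2(i+1)^2+(i+2)^2=2$, the permutation $u\mapsto u+\pi(u)^2g$ maps $E_0$ onto $E_{2g}$. No automorphism does so, because automorphisms preserve the equation $u-2v+w=0$, and $2g\ne0$.

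(2) Realize $H$ on $\F_p\times\Z_e$ with the product $(x,i)(a,c)=(\varepsilon^cx+a,i+c)$, where $\varepsilon^e=1$. For $\omega\in\F_p^*$, let $E_\omega$ consist of the triples
\[
\bigl((x_0,i),(x_1,i+1),(x_2,i+2)\bigr)\quad\text{with}\quad x_2-x_1=\omega(x_1-x_0).
\]
This relation is invariant under right translations. Choose $\omega$ of order $e$. Substitution shows that $(x,i)\mapsto(\omega^{-i}x,i)$ maps $E_\omega$ onto $E_{\omega^{-1}}$.

Suppose that an automorphism $\theta$ does the same. It acts on the normal Sylow $p$-subgroup $\F_p\times\{0\}$ as multiplication by some $\lambda\ne0$. Since $(x,i)=(0,i)(x,0)$, the first coordinate of $\theta(x,i)$ is $v_i+\lambda x$, where $v_i$ depends only on $i$. Apply $\theta$ to the two triples of $E_\omega$ with $i=0$ and with $(x_0,x_1,x_2)$ equal to $(0,0,0)$ and $(0,1,1+\omega)$. The first coordinates of both images satisfy the linear equation defining $E_{\omega^{-1}}$. Hence so does their difference $\lambda(0,1,1+\omega)$. This gives $\omega=\omega^{-1}$, contrary to $e\ge3$.
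\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are sufficient by Theorem~\ref{sufficient}. If $\gcd(n,\varphi(n))\ne1$, then $\Z_k\times\Z_m$ contains either a subgroup of order $p^2$, or a subgroup $\Z_p\times\Z_q$ with $p,q$ odd primes and $q\mid p-1$. If $\ell=4$ and a prime $p\equiv1\pmod4$ divides $n$, then $R$ contains a subgroup $\Z_p\rtimes\sg y$ with $o(y)=4$ dividing $p-1$. In each case Proposition~\ref{bad} and Lemma~\ref{subgroup} show that $R$ is not a CI-group with respect to ternary relational structures.
\end{proof}

\end{document}
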